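# The computational price of confidence in heavy-tailed sparse regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** With Gaussian data, an $s$-sparse regression vector in $\mathbb R^d$ can be estimated in polynomial time to accuracy $\sqrt{(s\ell+t)/n}$ with failure probability $e^{-t}$, where $\ell=\log(ed/s)$. The same accuracy is statistically possible when covariates and noise are both heavy-tailed. We determine when it is computationally possible.

We give a polynomial-time Huber-type estimator that adapts to the unknown scale and moment order of the noise and is minimax optimal for all $t\le\sqrt s\,\ell$. For general $t$, it replaces $s\ell+t$ by $s\ell+t\sqrt s$ under bounded sparse eigenvalues, and by $s\ell+t+(st)^{2/3}\ell^{1/3}$ under bounded covariance. These two quantities cannot be improved by a power of $s$ in polynomial time, assuming the planted clique conjecture and its bipartite version respectively. Heavy tails alone, with no contamination, therefore create a statistical–computational gap.

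## 1. Introduction

### 1.1 Setting

We observe $n$ independent copies of $(x,y)$, where $y=\langle x,\beta^*\rangle+\xi$ and $\beta^*\in\mathbb R^d$ is $s$-sparse. Write $\|\cdot\|$ for the Euclidean norm and $\ell=\log(ed/s)$. For $p\in(1,2]$ and $\sigma,\kappa>0$, consider these assumptions.

- **(A1)** $\mathbb E[\xi x]=0$, $\ \mathbb E|\xi|^p\le\sigma^p$, and $\mathbb E|\langle x,v\rangle|\ge\kappa\|v\|$ for all $v$.
- **(A2)** $\mathbb Ex_j^4\le1$ and $\mathbb E|\xi|^px_j^4\le\sigma^p$ for all $j$.
- **(A3)** $\mathbb E\langle x,v\rangle^2\le\|v\|^2$ and $\mathbb E|\xi|^p\langle x,v\rangle^2\le\sigma^p\|v\|^2$.

The class $\mathcal P_{\rm sp}$ requires (A1), (A2), and (A3) for $s$-sparse $v$. The subclass $\mathcal P_{\rm op}$ requires (A3) for all $v$. The conditions involving $\xi$ follow from those on $x$ in the usual heteroscedastic model, where $\mathbb E[\xi\mid x]=0$ and $\mathbb E[|\xi|^p\mid x]\le\sigma^p$.

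For an integer $t\ge1$, we want the smallest $k$ for which an estimator satisfies
$$\|\hat\beta-\beta^*\|\le C_\kappa\,\sigma\,(k/n)^{1-1/p}\quad\text{with probability at least }1-e^{-t}.\tag{1}$$

### 1.2 Previous results

Sun, Zhou and Fan [1] asked how much of the Gaussian theory a tractable estimator can keep under heavy tails. The Gaussian benchmark is $k=s\ell+t$ [2]. For heavy-tailed designs and $p=2$, the following is known, under assumptions that vary between papers.

- Huber regression with truncated covariates gives $k=s^2\log d$ at $t\asymp\log d$, for bounded $\|\beta^*\|$ [1, Section 4].
- Coordinatewise robust gradient methods give $k=s(\log d+t)$ [3, 4]; see also [5].
- Filtering methods need $n\gtrsim s^2\log d$ [6, 7]. For sparse mean estimation they give $k=s^2\log d+t$ [8].
- Median-of-means procedures reach the Gaussian benchmark, but no polynomial-time implementation is known [9, 10].

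Without sparsity, Gaussian-type confidence is attainable in polynomial time for means [11], and for regression under various conditions [12, 13, 14]. Computational lower bounds for sparse problems are known under adversarial contamination [7, 15, 16]. For i.i.d. heavy-tailed data, [12] gave evidence of a barrier within the median-of-means framework. We know of no earlier reduction showing that high confidence itself is hard.

### 1.3 New results

Define
$$k_{\rm stat}=s\ell+t,\qquad k_{\rm op}=s\ell+t+(st)^{2/3}\ell^{1/3},\qquad k_{\rm sp}=s\ell+t\sqrt s .$$

**Theorem 1 (algorithm).** Let $(\mathcal P,k)$ be $(\mathcal P_{\rm op},k_{\rm op})$ or $(\mathcal P_{\rm sp},k_{\rm sp})$, and let $n\ge C_\kappa k$. There is an estimator, given $s,t,\kappa$ but not $\sigma$ or $p$, that satisfies (1) on $\mathcal P$ up to any prescribed additive accuracy $\eta>0$. It runs in time polynomial in the input size and $\log(1/\eta)$. The guarantee persists if an adversary replaces any $t$ observations.

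Below, $\kappa_0>0$ is an absolute constant.

**Theorem 2 (statistical benchmark).** Let $t\ge2$, $d\ge4s$, $\kappa\le\kappa_0$ and $n\ge C_\kappa k_{\rm stat}$. On both classes, the minimax error at confidence $1-e^{-t}$ is of order $\sigma(k_{\rm stat}/n)^{1-1/p}$.

We use two standard conjectures, both stated in [16, Section 2]. Each asserts that no randomized polynomial-time test has vanishing error.

- **PC.** Distinguish $G(m,1/2)$ from the same graph with a clique planted on $o(\sqrt m)$ random vertices.
- **BPC.** For polynomially related $m$ and $d$, distinguish a uniform $m\times d$ sign matrix from one with an all-ones submatrix planted on $o(\sqrt m)$ random rows and $o(\sqrt d)$ random columns.

Write $A\ll B$ if $A\le Bs^{-c}$ for some fixed $c>0$ and all large $s$.

**Theorem 3 (hardness).** Fix $p\in(1,2]$, $\sigma=1$ and $\kappa=\kappa_0$. Let $s\to\infty$, and let $t,k,n,d$ be fixed positive powers of $s$, rounded up, with $d\gg s^2$. In each case below, no polynomial-time estimator has error at most $\frac1{32}(k/n)^{1-1/p}$ with probability $1-e^{-t}$ throughout the class.

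**(a)** The class is $\mathcal P_{\rm sp}$, PC holds, $t\ll k\ll t\sqrt s$, and $n\ge s^3t^2$.

**(b)** The class is $\mathcal P_{\rm op}$, BPC holds, $s+t\ll k\ll(st)^{2/3}$, and $n\ge k$.

In (b), one may restrict to designs whose moments of every fixed order are bounded in all directions. If $n=k$, one may also take $\xi$ centered and independent of $x$.

For $t\le\sqrt s\,\ell$, which includes failure probability $d^{-c}$ up to constants, Theorem 1 is minimax optimal from $n\gtrsim s\ell$ samples. It has no extra logarithms and no dependence on $\|\beta^*\|$. Beyond this threshold a gap opens. At $t=s$, and ignoring $s^{o(1)}$ factors, the values of $k$ are:

| Statistical optimum | Polynomial time, $\mathcal P_{\rm op}$ | Polynomial time, $\mathcal P_{\rm sp}$ | Earlier efficient methods |
|---|---|---|---|
| $s$ | $s^{4/3}$ | $s^{3/2}$ | $s^2$ |

Theorems 1 and 2 are unconditional. Theorem 3 is conditional, and it matches Theorem 1 in the exponent of $s$ in the stated ranges. For $n>k$, its hard instances have noise uncorrelated with $x$, as (A1) allows, but not conditionally centered.

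### 1.4 Ideas and credit

The upper bound separates two kinds of observations. Only $O(t)$ of them are truly exceptional, and only their influence needs an efficient certificate. To build the certificate, we may discard a much larger number, $O(k)$, of ordinary observations. Balancing the two costs gives the exponents.

We use covariate truncation [1, 17], the semidefinite relaxation of sparse PCA [18] as a filter [19], filtering combined with Huber regression [13], and the small-ball method [20]. The lower bounds use the link between high confidence and outliers that underlies [21]. Part (b) adapts Gaussianization [22] and the Bernoulli rotations of [16]. Part (a) tensors and then resamples the adjacency matrix, which lets it rest on ordinary planted clique.

## 2. Tools

Constants $c,C$, and those implicit in $\lesssim$, are absolute. Let $\psi_a(z)=\max(-a,\min(z,a))$, and let $G_i$ denote row $i$ of a matrix $G$. Put
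$$K=\{v:\|v\|\le1,\ \|v\|_1\le\sqrt{2s}\},\qquad \mathcal X=\Big\{A\succeq0:\operatorname{tr}A\le1,\ \sum_{j,l}|A_{jl}|\le2s\Big\}.$$
For $n\times d$ matrices, define three norms:
$$|Q|_1=\max_{v\in K}\sum_{i,j}|Q_{ij}||v_j|,\qquad |P|_2=\max_{A\in\mathcal X}\Big(\sum_iP_i^\top AP_i\Big)^{1/2},$$
$$|G|_\sharp=\min_{G=P+Q}\big(\sqrt t\,|P|_2+|Q|_1\big).$$
None of them increases when rows are multiplied by numbers in $[-1,1]$. Since $vv^\top\in\mathcal X$ for $v\in K$, Cauchy–Schwarz gives the certificate
$$\sum_{i\in B}|\langle G_i,v\rangle|\le3|G|_\sharp\qquad(|B|\le6t,\ v\in K).\tag{2}$$

**Lemma 4.** For any random variables $Z_j$ and $Z_{jl}$,
$$\mathbb E\max_{v\in K}\sum_j|v_jZ_j|\lesssim\sqrt s\max_j\|Z_j\|_{L_{2\ell}},\qquad \mathbb E\max_{A\in\mathcal X}\sum_{j,l}|A_{jl}Z_{jl}|\lesssim s\max_{j,l}\|Z_{jl}\|_{L_{2\ell}}.$$

*Proof.* Let $r=2\ell$, with conjugate exponent $r'$. Interpolation gives $\|v\|_{r'}\le(2s)^{1/2-1/r}$ on $K$. Also $\mathbb E\|Z\|_r\le d^{1/r}\max_j\|Z_j\|_{L_r}$, and $(d/s)^{1/r}\le\sqrt e$. Apply Hölder's inequality. For matrices, use $\|A\|_F\le1$, which gives the entrywise bound $\|A\|_{r'}\le(2s)^{1-2/r}$. ∎

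For independent $Y_i$ with $|Y_i|\le a$, Bernstein's inequality gives
$$\Big\|\sum_i(Y_i-\mathbb EY_i)\Big\|_{L_{2\ell}}\lesssim\Big(\ell\sum_i\mathbb EY_i^2\Big)^{1/2}+\ell a.\tag{3}$$
If $Y_i\ge0$, it follows that $\|\sum_iY_i\|_{L_{2\ell}}\lesssim\sum_i\mathbb EY_i+\ell a$. So a matrix $Q$ with i.i.d. rows and entries bounded by $a$ satisfies
$$\mathbb E|Q|_1\lesssim\sqrt s\,\big(n\max_j\mathbb E|Q_{1j}|+\ell a\big).\tag{4}$$

**Lemma 5** (compare [23])**.** Suppose $\Sigma\succeq0$ and $v^\top\Sigma v\le\|v\|^2$ for all $s$-sparse $v$. Then $v^\top\Sigma v\le9$ on $K$, and $\langle A,\Sigma\rangle\le3\sqrt s$ on $\mathcal X$.

*Proof.* Split $v\in K$ into blocks of $s$ coordinates, in decreasing order of magnitude. The block norms sum to at most $\|v\|+\|v\|_1/\sqrt s\le3$, which proves the first claim.

By Cauchy–Schwarz, any $s$ entries of a row of $\Sigma$ have Euclidean norm at most 1. Thus each row has fewer than $s$ entries exceeding $s^{-1/2}$ in magnitude, and their magnitudes sum to at most $\sqrt s$. These entries form a symmetric matrix of operator norm at most $\sqrt s$. The remaining entries contribute at most $2s\cdot s^{-1/2}$ to $\langle A,\Sigma\rangle$. ∎

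**Lemma 6.** Let $z_1,\dots,z_n$ be i.i.d. For $I\subseteq[n]$, let $F(I)\ge0$ depend only on $(z_i)_{i\in I}$. Suppose $F$ is monotone and subadditive in $I$, and $\mathbb EF([n])\le\mu$. With probability at least $1-e^{-t}/2$, some $I$ has $|I^c|\le5t$ and $F(I)\le4\mu$.

*Proof.* The set $\mathcal A$ of samples with $F([n])\le2\mu$ has probability at least $1/2$. Talagrand's inequality for control by two points [24, Theorem 3.1.1] states the following. With probability at least $1-2^{-N}\mathbb P(\mathcal A)^{-2}$, there are $z',z''\in\mathcal A$ such that $z_i\in\{z_i',z_i''\}$ for all but $N$ indices.

Take $N=5t$. The matched indices split into two sets, and $F\le2\mu$ on each by monotonicity. ∎

We also use symmetrization, contraction, and the Talagrand–Bousquet inequality [25]. The last says that if $|f|\le a$ and $n\mathbb Ef^2\le M$ on a class of functions, then $Z=\sup_f|\sum_i(f(z_i)-\mathbb Ef)|$ satisfies
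$$Z\lesssim\mathbb EZ+\sqrt{Mt}+at\quad\text{with probability at least }1-e^{-t}/4.\tag{5}$$

## 3. Proof of Theorem 1

Put $\Gamma=1$ for $\mathcal P_{\rm op}$ and $\Gamma=3\sqrt s$ for $\mathcal P_{\rm sp}$. In both cases,
$$s\ell+t\le k,\qquad t\Gamma\le3k,\qquad ts\sqrt\ell\le k^{3/2}.\tag{6}$$
Let $\epsilon=c\kappa^2$ with $c$ sufficiently small, and assume $n\ge4k/\epsilon^7$. Set
$$k'=k/\epsilon^5,\qquad\omega=\sqrt s/\epsilon,\qquad\varpi=\max\{\omega,(n/\ell)^{1/4}\},\qquad\tilde x_{ij}=x_{ij}\mathbf 1\{|x_{ij}|\le\varpi\}.$$

### 3.1 The estimator

**The score.** Given an $s$-sparse center $\beta$, a radius $R>0$ and $b\in RK$, put $\tau=\epsilon Rn/k'$. If $|x_{ij}|>\varpi$ for some $j\in\operatorname{supp}\beta$, set $G_i=0$. Otherwise set
$$r_i=y_i-\langle\tilde x_i,\beta+b\rangle,\qquad G_{ij}=\psi_{\tau\omega}\big(\psi_\tau(r_i)\,\tilde x_{ij}\big).$$
Solve the following convex program to additive accuracy $\epsilon nR$:
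$$\min\Big\{|\operatorname{diag}(w)G|_\sharp:\ w\in[0,1]^n,\ \sum_i(1-w_i)\le k'\Big\}.\tag{7}$$
The score is $\hat g(b)=n^{-1}\sum_iw_iG_i$. It satisfies $\|\hat g(b)\|\le\sqrt d\,\tau\omega=\Theta R$, where $\Theta=\sqrt{ds}\,n/k'$.

**One stage.** Given $(\beta,R)$, start at $b_1=0$ and iterate
$$b_{j+1}=\Pi_{RK}\big(b_j+\epsilon\Theta^{-2}\hat g(b_j)\big),$$
where $\Pi$ is Euclidean projection. Let $\bar b$ be the average of the first $J=\lceil\Theta^2/\epsilon^2\rceil$ iterates. Return $\beta+\bar b$ with all but its $s$ largest-magnitude coordinates set to zero.

**The outer loop.** Start at $\beta^0=0$ and $R_0=8\kappa^{-2}\sqrt d\,\varpi(1+\max_i|y_i|)$. Obtain $\beta^{j+1}$ by running one stage at $(\beta^j,R_j)$, where $R_j=2^{-j}R_0$. Stop when $R_j\le\eta$.

Program (7) is jointly convex in $w$ and the matrix $P$ in the definition of $|\cdot|_\sharp$. Its objective can be evaluated by semidefinite programming. The ellipsoid method therefore gives the claimed running time.

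### 3.2 A good event

**Lemma 7.** Let $k\le M\le n$ and $\nu=(M/\ell)^{1/4}$. Let $(U_i,W_i)$ be i.i.d., where $W_i$ is $U_i$ with some coordinates set to zero. Assume that $n\mathbb E\langle U_1,v\rangle^2\le M\|v\|^2$ for the vectors $v$ in (A3), and that
$$n\mathbb EU_{1j}^4\le M,\qquad n\mathbb E(U_{1j}-W_{1j})^2\le M/s,\qquad|W_{1j}|\le\omega+\nu.$$
Then:

1. $n\mathbb E\langle W_1,v\rangle^2\lesssim M$ for $v\in K$.
2. For every 1-Lipschitz $\phi$ with $\phi(0)=0$,
$$\mathbb E\max_{v\in K}\Big|\sum_i\big(\phi(\langle W_i,v\rangle)-\mathbb E\phi(\langle W_i,v\rangle)\big)\Big|\lesssim\sqrt{Mk}/\epsilon .$$
3. $\mathbb E|W|_\sharp\lesssim\sqrt{Mk}/\epsilon$.

*Proof.* Part 1 follows from Lemma 5 and $\|\langle U_1-W_1,v\rangle\|_{L_2}\le\|v\|_1\sqrt{M/(sn)}$.

For part 2, symmetrization, contraction, Lemma 4 and (3) give the bound
$$C\sqrt s\,\big(\sqrt{\ell M}+\ell\omega+\ell\nu\big)\lesssim\sqrt{Mk}/\epsilon,$$
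where we used $s\ell\le k\le M$.

For part 3, put $P_{ij}=W_{ij}\mathbf 1\{|W_{ij}|\le\nu\}$ and $Q=W-P$. Since $n\mathbb E|Q_{1j}|\le M/\nu^3=\ell\nu$, inequality (4) gives $\mathbb E|Q|_1\lesssim\sqrt{Mk}/\epsilon$.

Next, $n\mathbb E(U_{1j}-P_{1j})^2\le M/s+\sqrt{M\ell}$. Hence, for $A\in\mathcal X$,
$$n\mathbb EP_1^\top AP_1\le2\Gamma M+4s\big(M/s+\sqrt{M\ell}\big).$$
By (3), every entry of $P^\top P-\mathbb EP^\top P$ has $L_{2\ell}$ norm $\lesssim\sqrt{\ell M}+\ell\nu^2=2\sqrt{\ell M}$. Lemma 4 and (6) now give
$$t\,\mathbb E|P|_2^2\lesssim t\Gamma M+ts\sqrt{M\ell}\lesssim Mk.\qquad∎$$

For the analysis only, define from the uncorrupted sample
$$\tau_0=\sigma(n/k)^{1/p},\qquad\lambda_i=\psi_1(\xi_i/\tau_0),\qquad V_{ij}=\lambda_i\tilde x_{ij}\mathbf 1\{|\lambda_i\tilde x_{ij}|\le\omega\},$$
$$D_{ij}=\mathbf 1\{|x_{ij}|>\varpi\text{ or }|\lambda_ix_{ij}|>\omega\},\qquad H_{ij}=|\tilde x_{ij}|\mathbf 1\{|\tilde x_{ij}|>\omega\},\qquad\Lambda=\epsilon^2\sqrt{n/k}.$$

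Note that $\lambda_i^2\le(k/n)|\xi_i/\sigma|^p$. Lemma 7 therefore applies to $(U_i,W_i,M)=(x_i,\tilde x_i,n)$ and to $(\lambda_ix_i,V_i,k)$. In both cases a coordinate is changed only if $|x_{ij}|>\omega$, so (A2) gives $n\mathbb E(U_{1j}-W_{1j})^2\le M/\omega^2$.

We also need the bias bound
$$n|\mathbb E\langle V_1,v\rangle|\lesssim k\qquad(v\in K).\tag{8}$$
Since $\mathbb E[\xi x]=0$ and $|\lambda_1-\xi_1/\tau_0|\le|\xi_1/\tau_0|^p$,
$$n|\mathbb E\lambda_1\langle x_1,v\rangle|\le k\,\mathbb E|\xi/\sigma|^p|\langle x,v\rangle|\le3k.$$
Moreover, $n\mathbb P(|x_{1j}|>\varpi)\le\ell$. By (A2) and Cauchy–Schwarz,
$$n\mathbb E|\lambda_1x_{1j}-V_{1j}|\le k/\omega^3+\sqrt{k\ell}.$$
Multiplying by $\|v\|_1\le\sqrt{2s}$ proves (8).

A subscript $I$ on a matrix means that rows outside $I$ are set to zero. Let $\tilde X$ have rows $\tilde x_i$.

**Lemma 8.** With probability at least $1-e^{-t}$, there is a set $I$ of uncorrupted rows with $|I^c|\le6t$ such that, for all $v\in K$ and $h\in2K$:

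- **(E1)** $|\tilde X_I|_\sharp\lesssim\sqrt{nk}/\epsilon$ and $|V_I|_\sharp\lesssim k/\epsilon$.
- **(E2)** $\sum_{i\in I}\min(\langle\tilde x_i,v\rangle^2,\Lambda^2)\lesssim n$.
- **(E3)** $\sum_{i\in I}(|\langle V_i,v\rangle|-1)_+\lesssim k/\epsilon$.
- **(E4)** $|D_I|_1\lesssim k/\sqrt s$.
- **(E5)** $\sum_j|v_j|\big(\sum_{i\in I}H_{ij}^2\big)^{1/2}\lesssim\epsilon\sqrt n$.
- **(E6)** $\sum_{i\in I}\sum_{j\in\operatorname{supp}\beta^*}(x_{ij}-\tilde x_{ij})^2\lesssim\epsilon^2n$ and $\#\{i\in I:|\xi_i|>\tau_0\}\lesssim k$.
- **(E7)** $\sum_{i\le n}\psi_1(\langle V_i,v\rangle)\lesssim k/\epsilon$.
- **(E8)** $\sum_{i\le n}\min(|\langle\tilde x_i,h\rangle|,1/\epsilon)\ge n(\kappa\|h\|-C\epsilon)$.

The sums in (E7) and (E8) refer to the sample before corruption.

*Proof.* Each left side in (E1)–(E6), maximized over $v$, is monotone and subadditive in $I$. At $I=[n]$, its expectation obeys the stated bound:

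- (E1) is Lemma 7(3).
- (E2) and (E3) follow from Lemma 7(1,2), because $\min(z^2,\Lambda^2)$ is $2\Lambda$-Lipschitz and $(|z|-1)_+\le z^2$.
- (E4) follows from (4) and $n\mathbb ED_{1j}\le\ell+k/\omega^4$.
- For (E5), $H=0$ if $\varpi=\omega$. Otherwise $\varpi^4=n/\ell$, so $\|\sum_iH_{ij}^2\|_{L_{2\ell}}\lesssim n/\omega^2+\ell\varpi^2\le2n/\omega^2$. Apply Lemma 4.
- (E6) follows from (A1) and (A2).

Apply Lemma 6 to the sum of these functionals, each divided by its bound. Then remove the corrupted rows from $I$.

In (E7), the mean is $O(k)$ by (8), Lemma 7(1) and $|\psi_1(z)-z|\le z^2$. In (E8), the mean is at least $n(\kappa\|h\|-C\epsilon)$. This uses (A1), $\|\langle x-\tilde x,h\rangle\|_{L_2}\le\|h\|_1/\omega\lesssim\epsilon$, and $(|z|-1/\epsilon)_+\le\epsilon z^2$. By (5) and Lemma 7(2), the two uniform deviations are $O(k/\epsilon)$ and $O(\sqrt{nk}/\epsilon)=O(\epsilon n)$. ∎

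### 3.3 The score points toward $\beta^*$

Put $R_*=2\epsilon^{-6}\sigma(k/n)^{1-1/p}$.

**Proposition 9.** On the event of Lemma 8, the following holds simultaneously for all $s$-sparse $\beta$, all $R\ge\max(R_*,\|\beta-\beta^*\|)$ and all $b\in RK$. With $h=\beta+b-\beta^*$,
$$\langle\hat g(b),h\rangle\le-\frac{\kappa^2}4\|h\|^2+C\epsilon R^2.$$

*Proof.* Rescale so that $R=1$. Then $\beta^*-\beta\in K$, $h\in2K$, $\tau k'=\epsilon n$, and $\tau\ge\max(2\tau_0,4/\epsilon)$.

Let $I'\subseteq I$ consist of the rows with $|x_{ij}|\le\varpi$ for all $j\in\operatorname{supp}\beta$. Then $G_i=0$ on $I\setminus I'$. Testing (E4) with $\mathbf 1_{\operatorname{supp}\beta}/\sqrt s$ shows that $|I\setminus I'|\lesssim k$. For $i\in I'$,
$$r_i=\xi_i+e_i-a_i,\qquad a_i=\langle\tilde x_i,h\rangle,\qquad e_i=\sum_{j\in\operatorname{supp}\beta^*}(x_{ij}-\tilde x_{ij})(\beta_j^*-\beta_j).$$
By (E6), $\sum_{I'}e_i^2\lesssim\epsilon^2n$.

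Put $\Delta_i=\psi_\tau(r_i)-\psi_\tau(\xi_i)$. Write $\psi_\tau(\xi_i)=c_i\lambda_i$, where $c_i\in[\tau_0,\tau]$, and $c_i=\tau_0$ if $|\xi_i|\le\tau_0$. We claim that for $i\in I'$,
$$G_i=c_iV_i+\Delta_i\tilde x_i+Q_i,\qquad|Q_{ij}|\le\tau\omega D_{ij}+|\Delta_i|H_{ij}.\tag{9}$$
Indeed, the map $u\mapsto\psi_{\tau\omega}(u\tilde x_{ij})-u\tilde x_{ij}$ is $H_{ij}$-Lipschitz on $[-\tau,\tau]$. Also, $\psi_{\tau\omega}(c_i\lambda_i\tilde x_{ij})=c_iV_{ij}$ unless $|\lambda_i\tilde x_{ij}|>\omega$, and in that case $V_{ij}=0$ and $D_{ij}=1$.

Set $Q_i=0$ off $I'$. For $u\in[0,1]^n$, write $\|\Delta\|_u^2=\sum_{I'}u_i\Delta_i^2$. By (E4), (E5) and Cauchy–Schwarz,
$$|\operatorname{diag}(u)Q|_1\lesssim\tau k/\epsilon+\epsilon\sqrt n\,\|\Delta\|_u\le\epsilon n+\epsilon\sqrt n\,\|\Delta\|_u.\tag{10}$$

*Step 1: rows outside $I$.* Let $u$ be the indicator of $\{i\in I':|a_i|\le2\Lambda,\ |e_i|\le\Lambda\}$. By (E2), it omits $O(k+n/\Lambda^2)=O(k/\epsilon^4)$ rows, so it is feasible in (7). On its support $|\Delta_i|\le3\Lambda$, and (E2) gives $\|\Delta\|_u^2\lesssim n$. By (9), (10) and (E1),
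$$|\operatorname{diag}(u)G|_\sharp\le\tau|V_I|_\sharp+3\Lambda|\tilde X_I|_\sharp+|\operatorname{diag}(u)Q|_1\lesssim\epsilon n.$$
The computed $w$ obeys the same bound. By (2),
$$\sum_{i\notin I}w_i\langle G_i,h\rangle\lesssim\epsilon n.$$

*Step 2: noise.* Let $z_i=\langle V_i,h/2\rangle$. The coefficient $w_ic_i\mathbf 1_{I'}(i)$ differs from $\tau_0$ only through downweighting, through $i\notin I'$, or through $|\xi_i|>\tau_0$. So these differences sum to $O(\tau k')$ in absolute value. By (E3) and (E7),
$$\sum_{I'}w_ic_iz_i\le\tau_0\sum_{i\le n}\psi_1(z_i)+C\tau k'+\tau\sum_I(|z_i|-1)_+\lesssim\tau k'=\epsilon n.$$

*Step 3: curvature.* Since $\psi_\tau$ is nondecreasing and 1-Lipschitz, $\Delta_i(e_i-a_i)\ge\Delta_i^2$. Together with (10), this gives
$$\sum_{I'}w_i\langle\Delta_i\tilde x_i+Q_i,h\rangle\le-\|\Delta\|_w^2+C\epsilon\sqrt n\,\|\Delta\|_w+C\epsilon n\le-\tfrac12\|\Delta\|_w^2+C\epsilon n.$$
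If $i\in I'$ and $|\xi_i|\le\tau_0$, then
$$|\Delta_i|\ge\min(|a_i-e_i|,\tau/2)\ge\min(|a_i|,1/\epsilon)-|e_i|.$$
By (E6) and (E8),
$$\sqrt n\,\|\Delta\|_w\ge\sum_{I'}w_i|\Delta_i|\ge n(\kappa\|h\|-C\epsilon)-Ck'/\epsilon.$$
Since $k'\le\epsilon^2n$, we get $\|\Delta\|_w^2\ge n(\kappa^2\|h\|^2/2-C\epsilon^2)$. Adding the three steps proves the proposition. ∎

### 3.4 Convergence

Consider a stage with $R\ge\max(R_*,\|\beta-\beta^*\|)$, and put $h_j=\beta+b_j-\beta^*$. Since $\beta^*-\beta\in RK$, projection gives
$$\|h_{j+1}\|^2\le\|h_j\|^2+2\epsilon\Theta^{-2}\langle\hat g(b_j),h_j\rangle+\epsilon^2\Theta^{-2}R^2.$$
Summing yields $-J^{-1}\sum_{j\le J}\langle\hat g(b_j),h_j\rangle\le\epsilon R^2$. By Proposition 9 and convexity,
$$\|\beta+\bar b-\beta^*\|^2\le C\epsilon R^2/\kappa^2\le R^2/16.$$
Keeping the $s$ largest coordinates at most doubles the distance to any $s$-sparse vector. So this stage ends within $R/2$ of $\beta^*$. For the same reason, every stage, with any $R$, moves its center by at most $2R$.

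Next we check the initial radius. If $\|\beta^*\|\ge R_*$, apply Proposition 9 with $\beta=b=0$ and $R=\|\beta^*\|$. It gives
$$\kappa^2\|\beta^*\|/8\le\|\hat g(0)\|\le\sqrt d\,\varpi\max_i|y_i|.$$
Hence $\|\beta^*\|\le\max(R_0,R_*)$ in all cases.

By induction, $\|\beta^j-\beta^*\|\le\max(R_j,R_*)$ up to and including the first $j$ with $R_j<R_*$. Later stages move the center by at most $4R_*$ in total. Thus $\|\beta^j-\beta^*\|\le R_j+5R_*$ for every $j$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

**Upper bound.** Take $k=k_{\rm stat}$, and replace $|G|_\sharp$ by
$$|G|_*=\max_{|B|\le t,\ v\in K}\sum_{i\in B}|\langle G_i,v\rangle|.$$
This norm does not increase under row contractions, is at most $|G|_1$, and satisfies (2) with constant 6.

The last two inequalities of (6) were used only for Lemma 7(3). With $a=\sqrt{M/k}$, that statement now follows from parts 1 and 2:
$$\mathbb E|W|_*\le ta+\mathbb E\max_{v\in K}\sum_i(|\langle W_i,v\rangle|-a)_+\lesssim ta+M/a+\sqrt{Mk}/\epsilon\lesssim\sqrt{Mk}/\epsilon.$$
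The rest of Section 3 is unchanged. The estimator is $\lim_j\beta^j$.

**Lower bound.** Call a law *admissible* for a class if it satisfies the assumptions with $\kappa=1/2$ and with all upper bounds multiplied by an absolute constant, at $\sigma=1$. Dividing $(x,y)$ by an absolute constant puts such a law in the class with $\sigma=1$ and $\kappa=\kappa_0$, and leaves $\beta^*$ unchanged. Other values of $\sigma$ follow by scaling $y$.

Fix $q\in(0,1]$ and an $s$-sparse unit vector $v$. Let $\zeta$ be standard normal with probability $q$ and zero otherwise. Independently, let $g\sim N(0,I_d)$. Let $\mathsf P_v$ be the law of
$$x=g+\zeta v,\qquad y=q^{-1/p}\zeta.\tag{11}$$
Then $\mathbb Exx^\top=I+qvv^\top$ and $\mathbb E[xy]=q^{1-1/p}v$. So $\mathbb E[\xi x]=0$ for
$$\beta^*=\beta_v:=q^{1-1/p}v/(1+q).$$
Since $|\xi|^p\lesssim q^{-1}|\zeta|^p+|\langle g,v\rangle|^p$, we have $\mathbb E(1+|\xi|^p)(1+\langle x,u\rangle^4)\lesssim1$ for every unit $u$. Jensen's inequality gives $\mathbb E|\langle x,u\rangle|\ge\mathbb E|\langle g,u\rangle|>3/4$. Hence $\mathsf P_v$ is admissible for $\mathcal P_{\rm op}$. Also,
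$$\mathrm{KL}(\mathsf P_v\|\mathsf P_{v'})=q\|v-v'\|^2/2\le2q.$$

We apply the standard testing bounds [26, Chapter 2]. With $q=t/(8n)$, every test between $v$ and $-v$ has worst-case error at least $e^{-t/4}/4>e^{-t}$. This gives the term $t$.

There are $e^{cs\ell}$ unit $s$-sparse vectors at mutual distance at least $c$. If $s\ell$ exceeds a constant, Fano's inequality with $q=c's\ell/n$ gives error probability at least $1/2$, which yields the term $s\ell$. Otherwise the term $t$ already suffices. ∎

## 5. Proof of Theorem 3

Put $L=\log s$, $N=t/L^3$, $q=k/n$ and $\rho_0=e^{-L^2}$. Then $\rho_0$ times any polynomial in $s$ tends to zero. "Whp" means with probability $1-o(1)$. As usual, reductions may sample Gaussian variables.

### 5.1 The common scheme

Each reduction builds a matrix $Y\in[-1,1]^{m\times d}$, with $s\ll m\le d$, that has the following properties whp over the planted vertices.

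- In the null case, $Y=Y^0$.
- In the planted case, $Y=Y^0+\mathbf 1_T\mathbf 1_S^\top$, with $|S|\le s$ and $|T||S|\gg m$.
- Given the planted vertices, $Y^0$ has independent rows in $[-1,1]^d$, and $\sum_l\mathbb EY_l^0Y_l^{0\top}\preceq2mI$.

Rudelson and Vershynin [27] proved the following for fixed rows in $[-1,1]^d$, $s\le m\le d$, and independent random signs $\varsigma_l$:
$$\mathbb E_\varsigma\max_u\Big|\sum_l\varsigma_l\langle Y_l^0,u\rangle^2\Big|\lesssim\sqrt s\,\log^2d\ \max_u\|Y^0u\|.$$
Here $u$ ranges over $s$-sparse unit vectors. By symmetrization, $E=\mathbb E\max_u\|Y^0u\|^2$ satisfies $E\le2m+C\sqrt{sE}\log^2d$. So $E\lesssim m$, and whp
$$\|Y^0u\|^2\le mL\quad\text{for all $s$-sparse unit }u.\tag{12}$$

Let $v=\mathbf 1_S/\sqrt{|S|}$. **It suffices to generate from $Y$, in polynomial time, a sample with the following property in the planted case.** Conditionally on suitable information, and after discarding mass $o(1)$, its law is at most $e^{t/2}\mathsf P^{\otimes n}$. Here $\mathsf P$ is admissible and has $\beta^*=\alpha q^{1-1/p}v$ with $\alpha\ge1/4$.

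To see this, suppose the estimator excluded by Theorem 3 exists, and run it on the rescaled sample. It fails with probability at most $e^{-t/2}+o(1)$. Otherwise $\|\hat\beta-\beta^*\|\le\|\beta^*\|/8$. Keep the $s$ largest coordinates of $\hat\beta$ and normalize to get $\hat v$. Then $\langle\hat v,v\rangle\ge1/2$, so
$$\|Y\hat v\|\ge\tfrac12\sqrt{|T||S|}-\sqrt{mL}>\sqrt{mL}.$$
In the null case, (12) excludes this inequality for every possible $\hat v$. We have a test with vanishing error, which contradicts the conjecture. If any step is undefined, the test answers "null".

### 5.2 Part (a)

**Tensoring.** Choose $m$ with
$$s\ll m\ll\min\{ts^{3/2}/k,\ \sqrt d\}.$$
Take a planted clique instance on $3m$ vertices with clique size $\lfloor2\sqrt s\rfloor$, and let $A$ be its signed adjacency matrix. Split the vertices into three fixed parts of size $m$. Whp the clique meets them in sets $T,S_1,S_2$ with sizes in $[\sqrt s/2,\sqrt s]$.

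For $l,j,j'$ in the three parts respectively, set
$$Y_{l,(j,j')}=A_{lj}A_{lj'},$$
and pad with zero columns up to $d$. Let $S=S_1\times S_2$. Then $|T||S|\ge s^{3/2}/8\gg m$.

An unplanted row has second-moment matrix at most $I$. For $l\in T$,
$$Y_l^0=\mathbf 1_{S_1}\otimes\varsigma'+\varsigma\otimes\mathbf 1_{S_2}+\varsigma\otimes\varsigma',$$
where $\varsigma,\varsigma'$ are independent sign vectors supported off $S_1,S_2$. The three terms are uncorrelated and have disjoint supports. So this row has second-moment matrix at most $\sqrt s\,I$. The properties in Section 5.1 follow. From now on, condition on a planted graph with these set sizes that satisfies (12).

**Resampling.** Put $\rho=t/(k\sqrt sL^4)$, so that $\rho s^2\gg m$ and $\rho s\gg1$. For each observation, independently draw:

- $g\sim N(0,I_d)$;
- i.i.d. Bernoulli$(\rho)$ variables $\theta_1,\dots,\theta_m$;
- $\zeta\in\{0,\pm1\}$ with $\mathbb P(\zeta=1)=\mathbb P(\zeta=-1)=q/2$.

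Output
$$x=g+\frac\zeta{\rho s}\sum_l(\rho-\theta_l)Y_l,\qquad y=q^{-1/p}\zeta.$$
Call this law $\mathsf Q$. An observation is *bad* if $\zeta\ne0$ and $\theta_l=1$ for some $l\in T$. The expected number of bad observations is at most $k\rho\sqrt s=t/L^4$, so whp there are at most $N$.

Every other observation satisfies
$$x=g+\zeta(\alpha v+z),\qquad\alpha=\frac{|T|\sqrt{|S|}}s\in[\tfrac14,1],\qquad z=\frac1{\rho s}\sum_l(\rho-\theta_l)Y_l^0.\tag{13}$$
Let $\mathsf P_0$ be the law of $(x,y)$ when $x$ is always defined by (13). Then $\mathsf Q=\mathsf Q_{\rm good}+\mathsf Q_{\rm bad}$ with $\mathsf Q_{\rm good}\le\mathsf P_0$.

**Moments of $\mathsf P_0$.** Put $\beta^*=\alpha q^{1-1/p}v$ and $\xi=y-\langle x,\beta^*\rangle$. The vector $z$ is centered. By (12) and $|Y^0_{lj}|\le1$, for $s$-sparse unit $u$,
$$\mathbb E\langle z,u\rangle^2\le\frac{mL}{\rho s^2}=o(1),\qquad\mathbb Ez_j^4\le\frac{3(\rho m)^2+\rho m}{(\rho s)^4}=o(1),\qquad|\langle z,v\rangle|\le\frac{m\sqrt L}{\rho s}\le m.$$
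Since $n\ge s^3t^2\gg m^2k^2$, we have $qm^2k\ll1$. Consequently $|\xi|^p\lesssim q^{-1}|\zeta|+|\langle g,v\rangle|^p$ under $\mathsf P_0$. All upper moment bounds of $\mathcal P_{\rm sp}$ therefore hold with absolute constants. Jensen's inequality again gives $\mathbb E|\langle x,u\rangle|>3/4$ for every unit $u$.

**Exact orthogonality.** Under $\mathsf P_0$ we have $\mathbb E[xy]=\beta^*$. Hence
$$\mathbb E_{\mathsf P_0}[\xi x]=-q\,\mathbb E[(\alpha v+z)(\alpha v+z)^\top]\beta^*.$$
This vector has norm at most $(1+m^2)q^{2-1/p}$, because $z$ is supported on $m^2$ coordinates. Moments of fixed order under $\mathsf Q$ are polynomial in $s$. Therefore
$$\mu=(1-\rho_0-1/n)\,\mathbb E_{\mathsf P_0}[\xi x]+\rho_0\,\mathbb E_{\mathsf Q}[\xi x]$$
satisfies $\|\mu\|\le3m^2q^{2-1/p}\le n^{-(1-1/p)}$.

Let $\delta_\circ$ be the point mass at $x=-n^{1-1/p}\mu$, $\xi=n^{1/p}$, and define
$$\mathsf P=(1-\rho_0-1/n)\,\mathsf P_0+\rho_0\mathsf Q+\tfrac1n\delta_\circ.$$
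Then $\mathbb E_{\mathsf P}[\xi x]=0$. The atom has $\|x\|\le1$, so it adds at most 1 to each moment in (A1)–(A3). The term $\rho_0\mathsf Q$ adds $o(1)$. Thus $\mathsf P$ is admissible for $\mathcal P_{\rm sp}$.

Finally, $\mathsf Q_{\rm good}\le(1+3/n)\mathsf P$ and $\mathsf Q_{\rm bad}\le\rho_0^{-1}\mathsf P$. Sum over the possible sets of at most $N$ bad observations. The corresponding part of $\mathsf Q^{\otimes n}$ is at most
$$(n+1)^N(1+3/n)^n\rho_0^{-N}\,\mathsf P^{\otimes n}\le e^{t/2}\mathsf P^{\otimes n}.$$
This proves (a).

### 5.3 Part (b)

The hypotheses imply $\sqrt k\ll\min(s,t)$. Let $Y$ be a BPC instance with $m=2k$ rows, $|S|=s$, and a prescribed number $|T|$ of planted rows satisfying
$$k^2/(st)\ll|T|\ll\sqrt k.$$
Then $|T|s\gg m$. The entries of $Y^0$ are independent and centered, so the properties in Section 5.1 hold. Condition on $T$ and $S$.

**Gaussianization.** Let $\varphi$ be the standard normal density, and put
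$$f_+(z)=\min\{\varphi(z-1/L),\,2\varphi(z)\},\qquad f_-=2\varphi-f_+.$$
Replace each entry $\pm1$ of $Y$ by an independent draw from the density proportional to $f_\pm$, using rejection sampling.

The inequality $\varphi(z-1/L)>2\varphi(z)$ requires $z>L\log2$. So a planted entry becomes $N(1/L,1)$, and a uniform sign becomes $N(0,1)$, each within total variation $e^{-\Omega(L^2)}$. Up to total variation $o(1)$, we obtain
$$Z=\Xi+L^{-1}\mathbf 1_T\mathbf 1_S^\top,$$
where $\Xi$ has i.i.d. standard normal entries.

**Mixing.** Put $\rho=t/(m|T|L^4)$, so that $\rho m\gg1$. Draw an $m\times m$ matrix $\theta$ of i.i.d. Bernoulli$(\rho)$ entries, and let
$$O=\frac{\rho\mathbf 1\mathbf 1^\top-\theta}{L\sqrt{\rho m}}.$$
The matrix Bernstein inequality gives $\mathbb P(\|O\|_{\rm op}>1)\le2me^{-cL^2}$. By Markov's inequality, whp at most $N$ rows of $\theta$ have a nonzero entry in a column of $T$. Call these rows bad, and condition on a $\theta$ with both properties.

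With a fresh Gaussian matrix $\Xi'$, form
$$Z'=OZ+(I-OO^\top)^{1/2}\Xi'.$$
Its rows are independent with laws $N(a_lv,I_d)$, where $a=L^{-1}\sqrt s\,O\mathbf 1_T$. All rows have $|a_l|\le\sqrt{s|T|}\le s$. Every row that is not bad has the same known value $a_l=\bar a>0$, where
$$\bar a^2=\frac{s\rho|T|^2}{L^4m}=\frac{st|T|}{L^8m^2}\gg1.$$

**Labels.** Draw $\zeta_1,\dots,\zeta_n$ and $g_1,\dots,g_n$ as in (11). Whp at most $m$ of the $\zeta_i$ are nonzero, and all satisfy $|\zeta_i|\le\bar a$. Put $y_i=q^{-1/p}\zeta_i$. If $\zeta_i=0$, put $x_i=g_i$. Otherwise take the next unused row $l$ of $Z'$ and put
$$x_i=(\zeta_i/\bar a)Z_l'+\sqrt{1-\zeta_i^2/\bar a^2}\;g_i.$$
Up to total variation $o(1)$, the $x_i$ are then conditionally independent given the labels, with laws $N(\alpha_i\zeta_iv,I_d)$. The $\alpha_i$ depend only on which labels are nonzero. We have $\alpha_i=1$, as in $\mathsf P_v$, except at no more than $N$ indices with nonzero labels, where $|\alpha_i|\le s$.

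**The model.** Write $x=x_\perp+Uv$ with $x_\perp\perp v$, and $\xi=y-\langle x,\beta_v\rangle$. Under $\mathsf P_v$, the pair $(U,\xi)$ is centered, uncorrelated, and independent of the centered Gaussian vector $x_\perp$.

Define $\mathsf P$ by replacing each of $U$ and $\xi$, independently with probability $\rho_0$, by a fresh $N(0,B^2)$ variable, where $B=4n$. This preserves $\mathbb E[\xi x]=0$ and changes moments of fixed order by $o(1)$. Hence $\mathsf P$ is admissible for $\mathcal P_{\rm op}$, with $\beta^*=\beta_v$, and its design has bounded moments of every fixed order.

If $n=k$, then $q=1$, and $(U,\xi)$ is jointly Gaussian under $\mathsf P_v$. In that case $\xi$ is centered and independent of $x$, under both $\mathsf P_v$ and $\mathsf P$.

It remains to bound the density ratio. Clearly $\mathsf P_v\le(1-\rho_0)^{-2}\mathsf P$. At an exceptional index, given $\zeta_i\ne0$, the pair $(U,\xi)$ is centered Gaussian. Its covariance has determinant $q^{-2/p}\ge1$ and trace at most $B^2$. Its density is therefore at most $B^2$ times that of $N(0,B^2I_2)$, so the law of this observation is at most $B^2\rho_0^{-2}\mathsf P$.

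The patterns of nonzero labels partition the sample space. On each pattern, the density of the sample with respect to $\mathsf P^{\otimes n}$ is at most
$$(1-\rho_0)^{-2n}\big(B^2\rho_0^{-2}\big)^N=e^{O(t/L)}\le e^{t/2}.$$
This proves (b) and completes the proof of Theorem 3. ∎

## References

1. Q. Sun, W.-X. Zhou, J. Fan. Adaptive Huber regression. arXiv:1706.06991.
2. P. Bellec, G. Lecué, A. Tsybakov. Slope meets Lasso. *Ann. Statist.*, 2018.
3. L. Liu, T. Li, C. Caramanis. High dimensional robust M-estimation: arbitrary corruption and heavy tails. arXiv:1901.08237.
4. I. Merad, S. Gaïffas. Robust methods for high-dimensional linear learning. arXiv:2208.05447.
5. K. Zhou, X. Zhang, W. Zhang, D. Wang. Two-stage robust sparse gradient methods for regression under heavy-tailed designs. arXiv:2601.05669.
6. T. Sasai. Robust and sparse estimation of linear regression coefficients with heavy-tailed noises and covariates. arXiv:2206.07594.
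7. C.-H. Liu, G. Novikov. Robust sparse regression with non-isotropic designs. arXiv:2410.23937.
8. I. Diakonikolas, D. Kane, J. Lee, A. Pensia. Outlier-robust sparse mean estimation for heavy-tailed distributions. arXiv:2211.16333.
9. G. Lugosi, S. Mendelson. Regularization, sparse recovery, and median-of-means tournaments. *Bernoulli*, 2019.
10. J. Depersin. Robust subgaussian estimation with VC-dimension. Preprint, 2020.
11. S. Hopkins. Mean estimation with sub-Gaussian rates in polynomial time. arXiv:1809.07425.
12. Y. Cherapanamjeri, S. Hopkins, T. Kathuria, P. Raghavendra, N. Tripuraneni. Algorithms for heavy-tailed statistics. arXiv:1912.11071.
13. A. Pensia, V. Jog, P.-L. Loh. Robust regression with covariate filtering. *JASA*, 2025.
14. A. Tajdini, J. Lee, J. Scarlett, K. Jamieson. Optimal linear regression without a variance. arXiv:2611.27983.
15. I. Diakonikolas, D. Kane, A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. *FOCS*, 2017.
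16. M. Brennan, G. Bresler. Reducibility and statistical-computational gaps from secret leakage. arXiv:2005.08099.
17. J. Fan, W. Wang, Z. Zhu. A shrinkage principle for heavy-tailed data. arXiv:1603.08315.
18. A. d'Aspremont, L. El Ghaoui, M. Jordan, G. Lanckriet. A direct formulation for sparse PCA using semidefinite programming. *SIAM Review*, 2007.
19. S. Balakrishnan, S. Du, J. Li, A. Singh. Computationally efficient robust sparse estimation in high dimensions. *COLT*, 2017.
20. S. Mendelson. Learning without concentration. *J. ACM*, 2015.
21. L. Devroye, M. Lerasle, G. Lugosi, R. Oliveira. Sub-Gaussian mean estimators. *Ann. Statist.*, 2016.
22. Z. Ma, Y. Wu. Computational barriers in minimax submatrix detection. *Ann. Statist.*, 2015.
23. S. O. Chan, D. Papailiopoulos, A. Rubinstein. On the approximability of sparse PCA. *COLT*, 2016.
24. M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. *Publ. Math. IHÉS*, 1995.
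25. S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford, 2013.
26. A. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
27. M. Rudelson, R. Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. *Comm. Pure Appl. Math.*, 2008.
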